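\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dpi}{\delta_{\pi}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\Ecan}{E_{\mathrm{can}}}
\newcommand{\ocan}{\omega_{\mathrm{can}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Newforms mod $p$ and Taylor's formula]{From newforms mod $p$ to differential modular forms by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium attached a $\dpi$-modular form of order $2$ and negative weight to every newform mod $p$ of weight $\kappa$, $3\leq\kappa\leq p$. We give a short proof of his theorem which uses no abelian varieties and no $\dpi$-characters. The form is written down as a Taylor series whose coefficients are $p$-adic modular forms. It has order $1$, weight $\kappa-p-1$, and an explicit $\dpi$-Fourier expansion with two terms. We also show that the normalization of Fourier expansions implicit in Buium's proof cannot be replaced by the canonical one.
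\end{abstract}

\maketitle

\section{Introduction and main result}

The $\dpi$-modular forms of \cite{difmod,over} are analogues of modular forms which may depend on the Fermat quotients $\dpi x=(\phi(x)-x^p)/\pi$ of the moduli, as well as on the moduli themselves. Here $\phi$ is a Frobenius lift on a complete discrete valuation ring $R_\pi$, with uniformizer $\pi$, fraction field $K_\pi$, and residue field $k=\overline{\mathbb F}_p$.

Fix a prime $p\geq 5$, an integer $N>4$ prime to $p$, and a newform $\overline f$ over $k$ of level $N$ and weight $\kappa$, where $3\leq\kappa\leq p$. Let $f=\sum a_nq^n$ be a Serre lift of $\overline f$. This is a complex newform of weight $2$ and level $Np$; cf.\ section \ref{serre}. Let $K_f$ be its coefficient field and put $f^{(-1)}=\sum_{n\geq1}\frac{a_n}{n}q^n$. Buium's theorem \cite[Theorem 1.1]{newforms} provides a non-zero $\dpi$-modular form of level $N$, order $2$, and weight $-\kappa'$, whose $\dpi$-Fourier expansion has the shape
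\begin{equation}\label{shape}
\sum_{\sigma:K_f\to\bC}P_\sigma(\phi)\,(f^{(-1)})^\sigma,\qquad P_\sigma(\phi)\in K_\pi[\phi].
\end{equation}
The integer $\kappa'$ is an unspecified {\it conjugate} of $\kappa$: one has $1\leq\kappa'\leq p-2$ and $\kappa'\equiv c(2-\kappa)$ mod $p-1$ for some $c$ prime to $p-1$.

In non-zero weight, a Fourier expansion depends on the choice of a differential on the Tate curve. Let $E_{p-1}$ be the normalized Eisenstein series and set
$$A=E_{p-1}(q)^{1/(p-1)}\in 1+pq\bZ_p[[q]].$$
We write $\Ecan$ for the expansion with respect to the canonical differential $\ocan$, and $E_!$ for the expansion with respect to $A\ocan$, the differential at which $E_{p-1}$ takes the value $1$. For a form $g$ of integer weight $m$,
\begin{equation}\label{two}
E_!(g)=A^{-m}\Ecan(g).
\end{equation}
The notation of \cite{newforms} does not distinguish the two. The expansion computed in the proof there is $E_!$, because the computation takes place on a lift of the Igusa curve which is identified with the locus $E_{p-1}=1$. We prove the theorem in the following sharper form.

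\begin{theorem}\label{main}
Let $f$ be any Serre lift of $\overline f$, let $\tau:K_f\to\bC$ be the embedding induced by $\phi$, and put $\kappa'=p+1-\kappa$. Choose an integer $\nu\geq0$ such that $p^\nu\pi^n/n\in R_\pi$ for all $n\geq1$. Then there is a non-zero $\dpi$-modular form $f^\sharp$ on the whole ordinary locus, of level $N$, order $1$ (hence also of order $2$), and weight $-\kappa'$, such that
\begin{equation}\label{formula}
E_!(f^\sharp)=p^{\nu+1}\,(f^{(-1)})^\tau-p^\nu a_p^\tau\,\phi(f^{(-1)}).
\end{equation}
\end{theorem}

The series (\ref{formula}) has the shape (\ref{shape}), and $p+1-\kappa$ is the conjugate of $\kappa$ with $c=1$. So Theorem \ref{main} contains Buium's theorem. It also lowers the order and determines the weight and the polynomials $P_\sigma$. Remark \ref{order} gives a form of order exactly $2$.

By (\ref{two}), $\Ecan(f^\sharp)$ is $A^{-\kappa'}$ times the series (\ref{formula}). The next result shows that no construction can remove this factor. Thus the theorem of \cite{newforms} has to be read with $E_!$, as in its proof; with $\Ecan$ it would be false.

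\begin{proposition}\label{necessary}
Let $g$ be a $\dpi$-modular form of level $N$, of any order, and of integer weight $m\neq0$. If $\Ecan(g)$ has the shape (\ref{shape}), then $\Ecan(g)=0$.
\end{proposition}

The idea of the proof of Theorem \ref{main} is to compare two Frobenius lifts: $\phi$, which sends $q$ to $q^p+\pi\dpi q$, and the classical lift $\Phi$, which sends $q$ to $q^p$. If $\phi$ is replaced by $\Phi$ in (\ref{formula}), the terms $q^n$ with $p\mid n$ cancel, and what remains is a $p$-adic modular form. The difference $\phi(f^{(-1)})-\Phi(f^{(-1)})$ is given by Taylor's formula. It involves only the derivatives of $f^{(-1)}$ of positive order, and these are $p$-adic modular forms too.

The proof in \cite{newforms}, which is the only earlier one we know, follows the method of \cite{eigen,over}. It passes through the Eichler--Shimura quotient of $J_1(Np)$, its N\'eron model, and its Raynaud extension. It then establishes the existence of $\dpi$-characters over ramified bases and selects a Hecke eigenvector among them, treating the abelian and toric cases separately. None of these steps occurs below. We use instead the basic properties of Katz's ring of $p$-adic modular functions, listed in section \ref{katz}. An analogue of Buium's theorem over totally real fields is in \cite{BaSa}.

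The devices that we combine are known. The realization of $\sum_{p\nmid n}\frac{a_n}{n}q^n$ as a limit of derivatives of $f$ is due to Serre \cite{Serre}, and this series appears in \cite{eigen} as a specialization of the weight $0$ forms constructed there. Its relation with $f^{(-1)}$ is a Frobenius equation of the kind underlying Coleman integration \cite{Coleman}; cf.\ \cite[\S3]{BDP}. Comparing Frobenius lifts by Taylor's formula is standard in crystalline theory; cf.\ \cite[\S5.1]{Kcrys}. A rigid analytic approach to $\delta$-characters is given in \cite[\S3]{DoSa}. The use of a root of $E_{p-1}$ to turn characters into weights comes from Buium and Saha \cite{over}. Their Theorem 1.1 gives forms of order $1$ and weight $0$ for rational newforms on $\Gamma_0(Np)$ with $a_p=1$, and the congruence stated there has the shape of the first two terms of our series (\ref{key}).

Sections 2 and 3 fix notation and state the background that we use. Theorem \ref{main} is proved in section 4. Section 5, on which the theorem does not depend, proves Proposition \ref{necessary}.

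\section{Review of differential modular forms}

\subsection{Jet spaces \cite{char}}
Let $F\subset\bC$ be a normal number field, $\wp$ a prime of $F$ above $p$, and $\tau\in\mathrm{Gal}(F/\mathbb Q)$ a Frobenius element at $\wp$. Let $R=R_\pi$ be the completed maximal unramified extension of the $\wp$-adic completion of $\cO_F$, and $K=K_\pi=R[1/p]$. Then $\tau$ extends to an automorphism $\phi$ of $R$ lifting the $p$-power map of $k$. We impose no bound on the ramification. A hat denotes $p$-adic completion.

For $Y$ smooth and affine over $R$, let $\cO^r(Y)=\cO(J^r_\pi(Y))$ be the ring of $\dpi$-functions of order $r$ on $Y$. These rings are flat over $R$ and $p$-adically complete, and they form sheaves on the special fiber of $Y$. One has $\cO^0(Y)=\cO(\widehat Y)$ and $\cO^r(Y)\subset\cO^{r+1}(Y)$. There are ring homomorphisms
$$\phi:\cO^r(Y)\to\cO^{r+1}(Y),\qquad \phi(s)=s^p+\pi\dpi s,$$
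extending $\phi$ on $R$. The sequence is universal: if $(S^r)$ is another increasing sequence of flat complete $R$-algebras with such Frobenius lifts, each $R$-algebra map $\cO(Y)\to S^0$ extends uniquely to compatible maps $\cO^r(Y)\to S^r$ commuting with $\phi$. If $t:Y\to\mathbb A^1$ is \'etale, then by \cite[Proposition 1.4]{char}
\begin{equation}\label{local}
\cO^1(Y)=\cO(Y)[\dpi t]^{\wedge}.
\end{equation}

\subsection{Forms and expansions \cite{difmod,over}}
Let $X_1(N)_R$ be the modular curve for embeddings of $\mu_N$, let $L$ be its Hodge bundle, and let $X$ be the affine open set where $E_{p-1}$ is invertible. The special fiber of $X$ is the ordinary locus, cusps included; it is smooth and irreducible. The Tate curve identifies the completion of $\cO(X)$ along the cusp $\infty$ with $R[[q]]$.

Throughout, $U\subset X$ is an affine open set with non-empty special fiber, and $V_U=\operatorname{Spec}\bigoplus_{n\in\bZ}H^0(U,L^n)$. A {\it $\dpi$-modular form} on $U$ of order $r$ and weight $m\in\bZ$ is an element of $\cO^r(V_U)$ on which every $\lambda\in R^\times$ acts as multiplication by $\lambda^m$. Weights in $\bZ[\phi]$ are defined in the same way. We write $M^r(U,m)$ for the module of these forms. Thus $M^0(U,m)=H^0(\widehat U,L^m)$, and if $x$ is a basis of $L$ on $U$ then $M^r(U,m)=\cO^r(U)x^m$.

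By universality, the Tate curve with the differential $\ocan$, respectively $A\ocan$, defines ring homomorphisms
$$\Ecan,\ E_!:\cO^r(V_U)\to R((q))[\dpi q,\dots,\dpi^rq]^{\wedge}.$$
They commute with $\phi$ and with restriction to smaller open sets, and they satisfy (\ref{two}). In particular they agree on $\cO^r(U)$.

\subsection{Charts}\label{charts}
A {\it chart} is a pair $(U,t)$ such that $U$ contains $\infty$, $L$ is trivial on $U$, and $t:U\to\mathbb A^1$ is \'etale with $t(\infty)=0$. Every closed point $P$ of the special fiber of $X$ lies in a chart. Indeed, the Chinese remainder theorem gives $t\in\cO(X)$ such that $dt$ mod $\pi$ is non-zero at $P$ and at $\infty$. Subtract $t(\infty)$ and take a small affine neighborhood of these two points.

On a chart $t=cq+\cdots$ with $c\in R^\times$, so $\dpi t=\phi(c)\dpi q$ up to terms of degree $\geq2$ in $q,\dpi q$. Hence $R[[t]]=R[[q]]$ and $R[[t,\dpi t]]=R[[q,\dpi q]]$. The map $\cO(\widehat U)\to R[[t]]$ is injective, since it is injective mod $\pi$. Together with (\ref{local}), this gives the usual expansion principle:
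\begin{equation}\label{inj}
E_!:M^1(U,m)\to R[[q,\dpi q]]\ \text{ is injective for every chart }(U,t).
\end{equation}

\section{Review of classical and $p$-adic modular forms}

\subsection{Serre lifts}\label{serre}
Let $\Theta:(\bZ/p\bZ)^\times\to\bZ_p^\times$ be the Teichm\"uller character. We view characters of $(\bZ/p\bZ)^\times$ as characters of $\bZ_p^\times$ as well. A form on $\Gamma_1(Np)$ has {\it $p$-character} $\chi$ if the diamond operators $\langle d\rangle_p$, $d\in(\bZ/p\bZ)^\times$, act on it through $\chi$.

A {\it Serre lift} of $\overline f$ is a newform $f=\sum a_nq^n\in S_2(\Gamma_1(Np),\bC)$, together with a $p$-adic embedding of $K_f$, under which $f$ reduces to $\overline f$ and has $p$-character $\Theta^{\kappa-2}$. Such lifts exist by \cite[p.~478]{Gross}. We take for $F$ any normal number field containing $K_f$, with $F\subset K$ extending the given embedding. Since $f$ is a normalized eigenform and $p$ divides its level,
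\begin{equation}\label{up}
a_1=1,\qquad a_{pn}=a_pa_n\quad(n\geq1).
\end{equation}
The conjugate newform $f^\tau=\sum\phi(a_n)q^n$ also has $p$-character $\Theta^{\kappa-2}$, because $\phi$ fixes $\bZ_p$.

\subsection{Katz's ring}\label{katz}
Let $T_n\to\widehat U$ be the Igusa cover, which classifies embeddings of $\mu_{p^n}$ in the universal generalized elliptic curve. It is finite \'etale and Galois with group $(\bZ/p^n\bZ)^\times$. Let $\bV(U)$ be the $p$-adic completion of $\bigcup_n\cO(T_n)$. We write $[a]$ for the action of $a\in\bZ_p^\times$ on this ring, and $\bV(U,\chi)$ for the eigenspace of a character $\chi$. We use four standard facts.

\begin{enumerate}
\item[(K1)] The $q$-expansion map $\bV(U)\to R((q))^{\wedge}$ is injective mod $\pi$. So it is injective with torsion-free cokernel, and we treat it as an inclusion. If $U$ contains $\infty$, then $\bV(U)\subset R[[q]]$.
\item[(K2)] The canonical trivialization of $L$ on the tower gives a $\bZ_p^\times$-equivariant map $\cO(V_U)\to\bV(U)$, which is $\Ecan$ on $q$-expansions. For $m\in\bZ$ it identifies $H^0(\widehat U,L^m)$ with the eigenspace of the character $a\mapsto a^m$.
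\item[(K3)] The operators $\theta=q\,\frac{d}{dq}$ and $\Phi:\sum c_nq^n\mapsto\sum\phi(c_n)q^{pn}$ preserve $\bV(U)$. They satisfy $[a]\theta=a^2\theta[a]$ and $[a]\Phi=\Phi[a]$.
\item[(K4)] $T_1$ is open in the $p$-adic completion of the smooth $R$-model of $X_1(Np)$ which classifies embeddings of $\mu_{Np}$. This identification respects $q$-expansions, and $[d]$ corresponds to $\langle d\rangle_p$.
\end{enumerate}

For (K1)--(K3) see \cite{Khigher}, \cite[Chapter V]{Kinterp}, and \cite[Chapters I, II]{Gouvea}. They are usually stated for the full ordinary locus over an unramified base, and they pass to $U$ by base change, localization, and completion. Our $\Phi$ is Katz's Frobenius over $\bZ_p$, extended $\phi$-semilinearly. Fact (K4) is a comparison of moduli problems; for the model see \cite[\S\S9.3, 12.3]{DI}.

\section{Construction of differential modular forms}

\subsection{The coefficients}
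Fix a chart $(U,t)$ and let $\partial=d/dt$ act on $K[[t]]=K[[q]]$.

\begin{lemma}\label{weight}
For $m\in\bZ$, the map $E_!$ is a bijection $M^0(U,m)\to\bV(U,\Theta^m)$.
\end{lemma}

\begin{proof}
By (K1) and (K2), $E_{p-1}(q)\in1+p\bV(U)$. The binomial series then gives $A\in1+p\bV(U)$. Both $[a]A$ and $a\Theta(a)^{-1}A$ are $(p-1)$-th roots of $a^{p-1}E_{p-1}(q)$ congruent to $1$ mod $p$, so they are equal. Hence multiplication by $A^{-m}$ carries the eigenspace of $a\mapsto a^m$ bijectively onto $\bV(U,\Theta^m)$. Now use (K2) and (\ref{two}).
\end{proof}

\begin{lemma}\label{coeff}
Let $b=\sum b_nq^n\in S_2(\Gamma_1(Np),\bC)$ have coefficients in $\cO_F$ and $p$-character $\chi$, and put $b^{(-1)}=\sum\frac{b_n}{n}q^n$. Then:
\begin{enumerate}
\item[1)] $\frac{1}{(n-1)!}\,\partial^nb^{(-1)}\in\bV(U,\chi)$ for all $n\geq1$;
\item[2)] $b\in\bV(U)$ and $[a]b=a^2\chi(a)b$ for all $a\in\bZ_p^\times$;
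\item[3)] $\sum_{p\nmid n}\frac{b_n}{n}q^n\in\bV(U,\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential $b\,dq/q=(\partial b^{(-1)})\,dt$ is regular on $X_1(Np)_K$. After multiplication by a power of $p$ it extends to the model in (K4), and so restricts to $T_1$. As $T_1\to\widehat U$ is \'etale, $dt$ is a Galois invariant basis of the differentials on $T_1$. Therefore $\partial b^{(-1)}$ lies in the $\chi$-eigenspace of $\cO(T_1)[1/p]$, and $\partial$ preserves this eigenspace. Moreover $\partial b^{(-1)}=(b/q)\,dq/dt$ lies in $R[[t]]$, which is stable under $\partial^{n-1}/(n-1)!$. So 1) follows from (K1).

Assertion 2) follows from 1) and (K3), since $b=(\theta t)\,\partial b^{(-1)}$.

For 3), put $r_j=(p-1)p^j$. The series $\theta^{r_j-1}b=\sum n^{r_j-1}b_nq^n$ is congruent mod $p^{j+1}$ to the series in 3). By 2) and (K3) it lies in $\bV(U)$, and $[a]$ multiplies it by $a^{2r_j}\chi(a)$. By (K1) these elements converge in $\bV(U)$ as $j\to\infty$, and $a^{2r_j}\to1$.
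\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $G=f^{(-1)}$ and $m=-\kappa'=\kappa-p-1$. Both $f$ and $f^\tau$ have $p$-character $\Theta^{\kappa-2}=\Theta^m$. Let $(U,t)$ be a chart. By Lemma \ref{coeff} and (K3), the series
$$h_0=\sum_{p\nmid n}\frac{a_n^\tau}{n}q^n,\qquad
h_n=\Phi\Bigl(\frac{\partial^nG}{(n-1)!}\Bigr)\quad(n\geq1)$$
belong to $\bV(U,\Theta^m)$. By Lemma \ref{weight} there are $H_n\in M^0(U,m)$ with $E_!(H_n)=h_n$ for all $n\geq0$.

By (K3) the element $\Phi(t)$ is $\bZ_p^\times$-invariant, so it lies in $\cO(\widehat U)$ by (K2). It is congruent to $t^p$ mod $\pi$ by (K1). Hence
$$u=\frac{\phi(t)-\Phi(t)}{\pi}=\dpi t+\frac{t^p-\Phi(t)}{\pi}\ \in\ \cO^1(U).$$
We also write $u$ for its expansion in $R[[q,\dpi q]]$, which has no constant term.

By (\ref{up}) we have $pG^\tau-a_p^\tau\Phi(G)=ph_0$. Next, $\phi$ and $\Phi$ are local ring homomorphisms $K[[t]]\to K[[q,\dpi q]]$ which agree on $K$, and $\phi(t)=\Phi(t)+\pi u$. Taylor's formula therefore gives
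$$\phi(G)=\sum_{n\geq0}\Phi\Bigl(\frac{\partial^nG}{n!}\Bigr)(\pi u)^n
=\Phi(G)+\sum_{n\geq1}\frac{\pi^n}{n}\,h_nu^n.$$
Combining the two identities, we get
\begin{equation}\label{key}
pG^\tau-a_p^\tau\phi(G)=ph_0-a_p^\tau\sum_{n\geq1}\frac{\pi^n}{n}\,h_nu^n.
\end{equation}

Now define
$$f^\sharp_U=p^{\nu+1}H_0-a_p^\tau\sum_{n\geq1}\frac{p^\nu\pi^n}{n}\,H_nu^n.$$
The numbers $p^\nu\pi^n/n$ lie in $R$ and tend to $0$, so the sum converges $p$-adically in $M^1(U,m)$. The map $E_!$ is $p$-adically continuous, and each monomial in $q,\dpi q$ occurs in only finitely many of the series $h_nu^n$. So (\ref{key}) yields
$$E_!(f^\sharp_U)=p^{\nu+1}G^\tau-p^\nu a_p^\tau\phi(G).$$

The right hand side does not depend on the chart. The intersection of two charts is a chart, with either coordinate, so by (\ref{inj}) the forms $f^\sharp_U$ agree on overlaps. As the charts cover the special fiber of $X$, these forms glue to a form $f^\sharp\in M^1(X,-\kappa')$ satisfying (\ref{formula}). Finally, $\phi(G)$ is a series in $q^p$ and $\dpi q$, so the coefficient of the monomial $q$ in (\ref{formula}) is $p^{\nu+1}$. Hence $f^\sharp$ is non-zero, and so is its restriction to any open set meeting the special fiber. \qed

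\begin{remark}\label{order}
As in \cite{newforms}, ``order $r$'' means order at most $r$. Since the $p$-character of $f$ is non-trivial, $a_p\neq0$ by \cite[Theorem 4.6.17]{Miyake}. So (\ref{formula}) involves $\dpi q$, and $f^\sharp$ has order exactly $1$. To obtain order exactly $2$, put
$$B=E_{p-1}\cdot\bigl(\phi(E_{p-1})/E_{p-1}^p\bigr)^{1/(p-1)},$$
taking the root congruent to $1$ mod $\pi$. This form has weight $\phi-1$, and $E_!(B)=1$. Hence $B^{\kappa'}\phi(f^\sharp)$ lies in $M^2(X,-\kappa')$. Its expansion is $\phi(E_!(f^\sharp))$, which has the shape (\ref{shape}) and involves $\dpi^2q$.
\end{remark}

\section{Link with the canonical Fourier expansion}

The obstruction behind Proposition \ref{necessary} is that $\Theta^m$ is trivial on $1+p\bZ_p$, whereas $a\mapsto a^m$ is not when $m\neq0$.

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $g\in M^r(U,m)$. Shrinking $U$, we may assume that it is contained in a chart. By (K1) and (K3), $\Phi$ is a Frobenius lift on $\bV(U)$. So the map in (K2) extends uniquely to maps $\cO^r(V_U)\to\bV(U)$ which carry $\phi$ to $\Phi$. By uniqueness, these maps are $\bZ_p^\times$-equivariant, and they are obtained from $\Ecan$ by setting $\dpi^iq=0$ for all $i\geq1$. The image $g_0$ of $g$ therefore satisfies $[a]g_0=a^mg_0$.

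Since $\phi$ is bijective on $K$, the hypothesis can be written $\Ecan(g)=\sum_i\phi^i(G_i)$, a finite sum with each $G_i$ in the $K$-span of the series $(f^{(-1)})^\sigma$. Put $f_i=\theta G_i$, which lies in the $K$-span of the $f^\sigma$. Then $g_0=\sum_i\Phi^i(G_i)$, and $\theta\Phi=p\Phi\theta$ gives
$$\theta g_0=\sum_ip^i\Phi^i(f_i).$$
By (K3), the operator $[1+p]$ multiplies the left hand side by $(1+p)^{m+2}$. By (K3) and assertion 2) of Lemma \ref{coeff}, it multiplies the right hand side by $(1+p)^2$. As $m\neq0$, both sides vanish.

Suppose that some $f_i$ is non-zero, and take the least such $i$. The relation just obtained forces $f_i\in K[[q^p]]$. Now a cusp form on $\Gamma_1(Np)$ whose $n$-th coefficient vanishes for all $n$ prime to $Np$ is old \cite[Theorem 5.7.1]{DS}. The $f^\sigma$ are distinct newforms of level $Np$, so the sequences $(a_n^\sigma)_{(n,Np)=1}$ are linearly independent over $\bC$. Their entries lie in $F$, so they are also independent over $K$. This contradicts $0\neq f_i\in K[[q^p]]$. Hence all $f_i$ vanish. The $G_i$ have no constant term, so they vanish too, and $\Ecan(g)=0$.
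\end{proof}

\end{document}
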